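\documentclass{llncs}
\usepackage{amsmath,amssymb}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Level Planarity Beyond the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We determine the complexity of level planarity for connected graphs on every closed orientable surface, and for every arrangement of the levels as families of disjoint closed curves. If edges can enter a region between the levels that has a handle or meets the same side of a level twice, then the problem is NP-complete, even for subdivided stars. In all other cases it can be solved in quadratic time. In particular, when the levels are defined by a height function, a single saddle makes the problem NP-complete. The arrangement that Angelini et al.\ proposed for surfaces of higher genus is tractable for every genus.

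We also prove a Kuratowski-type theorem for the plane: up to unfolding the levels, $K_{2,2}$ is the only obstruction to level planarity.
\end{abstract}

\section{Introduction and Overview}\label{se:intro}

Level drawings have been the standard way to display a hierarchy since the work of Sugiyama et al.~\cite{stt}. Each vertex of a \emph{level graph} is assigned to one of $k$ horizontal lines, and each edge has to be drawn as a vertically monotone curve. The {\sc Level Planarity} problem asks whether this can be done without crossings. It is solvable in linear time~\cite{jlm}, and so is {\sc Radial Level Planarity}, in which the levels are parallel circles on a sphere~\cite{bbf}. Angelini et al.~\cite{beyond} gave polynomial-time algorithms for {\sc Cyclic} and {\sc Torus Level Planarity}, in which the levels follow each other around a cylinder or a torus.

They then asked how level planarity extends to surfaces of larger genus, noting that the levels have no canonical arrangement there. They suggested one in which several sequences of levels run between two special levels. Another natural choice is to slice a surface by horizontal planes or, more generally, to use the level sets of a Morse function. For graphs without levels the surface does not affect the complexity, since embeddability in any fixed surface can be tested in linear time~\cite{mohar}.

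In this paper we treat all arrangements of closed curves at once. A \emph{level system} is any finite family of disjoint simple closed curves on a closed orientable surface, grouped into levels. An instance may repeat each level any number of times, just as an instance of {\sc Torus Level Planarity} repeats a meridian of the torus. The curves cut the surface into regions. A region is \emph{ambiguous} if edges can enter it and it has a handle or meets the same side of a level twice.

Our main result (Theorem~\ref{th:main}) is a dichotomy. For every level system without ambiguous regions, level planarity of connected proper graphs can be tested in quadratic time. For every other level system it is NP-complete, even for subdivided stars. We draw three consequences.
\begin{itemize}
\item If the levels are level sets of a real-valued or circle-valued Morse function, then the problem is NP-complete as soon as the function has a saddle (Corollary~\ref{co:morse}). This includes every such function in genus at least two, and the height function of an upright torus.
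\item The arrangement suggested in~\cite{beyond} can be handled in polynomial time, even if the genus is part of the input (Section~\ref{se:easy}).
\item Deciding whether a tree has a level embedding in genus $g$ is NP-hard for every fixed $g\ge1$, even if the $2g$ saddles may be placed freely (Corollary~\ref{co:genus}).
\end{itemize}

The tractable side is a direct reduction to the {\sc Synchronized Planarity} problem of Bl\"asius, Fink, and Rutter~\cite{bfr}. It is close to the {\sc Atomic Embeddability} problem of Fulek and T\'oth~\cite{ft}, whose surfaces are assembled from spheres. Fulek and T\'oth also proved NP-hardness when an unbounded number of the spheres may be replaced by tori. For the hard side of our dichotomy the surface is fixed, so one topological feature has to carry the whole reduction. We let the legs of a star pass the same saddle with increasing amplitude. The four directions in which the critical level leaves the saddle then behave as four stacks. Distributing items among stacks amounts to coloring a circle graph, as observed by Even and Itai~\cite{ei}, and this is NP-complete for four colors~\cite{unger}.

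Our second result concerns another gap mentioned in~\cite{beyond}, the lack of a characterization of level planarity by forbidden subgraphs. One is known for single-source graphs~\cite{dn}. A list of patterns proposed for general graphs~\cite{hkl} turned out to be incomplete~\cite{fk}, and infinitely many patterns are needed already for trees~\cite{efk}. We show that one pattern suffices if the graph may be \emph{unfolded}, that is, if its layers may be stacked in the order of a walk that goes up and down the levels. A level graph is level planar if and only if none of its unfoldings contains a certain monotone copy of $K_{2,2}$ (Theorem~\ref{th:kuratowski}). The proof combines the parity criterion of Randerath et al.~\cite{randerath} with the classical mountain climbing argument~\cite{gpy}.

\section{Preliminaries}\label{se:prelim}

All surfaces are compact, connected, and orientable, and $\chi$ denotes the Euler characteristic. To \emph{cap} a boundary circle means to glue a disk to it. A \emph{spider} is a subdivided star; its \emph{legs} are the paths from the center to the leaves.

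\smallskip\noindent
{\bf Level systems.}
A \emph{level system} $\Lambda$ consists of a closed surface $S$ and finitely many pairwise disjoint simple closed curves on $S$, partitioned into \emph{levels}. Each curve $C$ has a designated upper side $C^+$ and lower side $C^-$. Accordingly, each level $l$ has two \emph{sides} $l^+$ and $l^-$. Cutting $S$ along all the curves produces surfaces with boundary, called \emph{regions}. Every boundary circle of a region belongs to a side of a level, which is its \emph{label}. We encode $\Lambda$ by listing the genus and the boundary circles of each region.

A region is \emph{passable} if at least two different labels occur on its boundary. It is \emph{ambiguous} if it is passable and has positive genus or two boundary circles with the same label. The system $\Lambda$ is ambiguous if one of its regions is.

A \emph{refinement} of $\Lambda$ replaces each level $l$ by some number $m_l\ge1$ of parallel copies. That is, every curve of $l$ is replaced by $m_l$ parallel curves, and the $j$-th copies, counted from the lower side, form a level. The new regions are annuli with two different labels, so refining does not affect ambiguity.

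\smallskip\noindent
{\bf Level embeddings.}
A \emph{level graph over $\Lambda$} is a graph in which each vertex $v$ is assigned a level $\gamma(v)$, and each end of an edge at $v$ is labeled by a side of $\gamma(v)$. The two ends of an edge have different labels. In the classical settings, an edge $(u,v)$ uses the upper side of $\gamma(u)$ and the lower side of $\gamma(v)$.

A \emph{level embedding} is an embedding on $S$ in which each vertex $v$ lies on $\gamma(v)$, the interior of each edge avoids all the levels, and each edge reaches its ends from the prescribed sides. Hence edges lie only in passable regions. Our level graphs are thus \emph{proper}. An edge that has to cross a given sequence of levels is modeled by subdividing it, which agrees with the definition of monotone edges in~\cite{beyond}.

For a fixed $\Lambda$, the input of {\sc $\Lambda$-Level Planarity} is a refinement of $\Lambda$ and a connected level graph over it. The question is whether a level embedding exists. The sphere with its equator gives {\sc Radial Level Planarity}, and the torus with one meridian gives {\sc Torus Level Planarity}.

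\begin{lemma}\label{le:np}
{\sc $\Lambda$-Level Planarity} is in NP.
\end{lemma}

\begin{proof}
Guess the curve of each vertex, the circular order of the vertices on each curve, and the order of the edges on each side of each vertex. Check that the two ends of each edge lie in the same region. Contracting each boundary circle of a region $R$ to a point then gives a multigraph with a rotation system. The edges can be drawn in $R$ with the guessed orders if and only if the genera of the components of this rotation system sum to at most the genus of $R$.
\end{proof}

\noindent
{\bf Synchronized Planarity.}
An instance is a loopless multigraph with two kinds of constraints. A \emph{pipe} is a pair of vertices with a bijection between their incident edges; it requires the two vertices to have opposite rotations under the bijection. A \emph{cell} is a set of vertices with reference rotations; it requires that all of them have their reference rotations or all have the reversed ones. No vertex is in more than one constraint. The instance is \emph{positive} if some planar embedding satisfies all constraints.

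\begin{theorem}[Bl\"asius, Fink, and Rutter~\cite{bfr}]\label{th:sync}
{\sc Synchronized Planarity} can be solved in quadratic time.
\end{theorem}

\noindent
{\bf Circle graphs.}
Two intervals \emph{overlap} if they intersect and neither contains the other. A \emph{$q$-coloring} of a family of intervals with distinct endpoints assigns one of $q$ colors to each interval so that overlapping intervals get different colors. This is the coloring problem for circle graphs.

\begin{theorem}[Unger~\cite{unger}]\label{th:unger}
For every fixed $q\ge4$, it is NP-complete to decide whether a family of intervals has a $q$-coloring.
\end{theorem}

\section{Unambiguous Level Planarity}\label{se:easy}

In this section the level system $\Lambda$ is part of the input. Let $G$ be a level graph over $\Lambda$. A \emph{placement} $\kappa$ assigns to each vertex $v$ a curve of $\gamma(v)$, and hence a boundary circle to each end of an edge. It is \emph{consistent} if, for every edge, the two circles bound the same region. Every level embedding defines a consistent placement.

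From a consistent placement we build an instance $I(G,\kappa)$ of {\sc Synchronized Planarity} of size $O(|G|)$. For each curve $C$ that carries a vertex, take two \emph{apices} $a_C^+$ and $a_C^-$. For each vertex $v$ with $\kappa(v)=C$, take two copies $v^+$ and $v^-$ and the edges $a_C^+v^+$ and $a_C^-v^-$. The two apices form a pipe in which these two edges correspond. Finally, each edge of $G$ joins the copies of its end-vertices on its prescribed sides.

\begin{lemma}\label{le:sync}
Suppose that every passable region has genus $0$. Then $G$ has a level embedding with placement $\kappa$ if and only if $I(G,\kappa)$ is positive.
\end{lemma}

\begin{proof}
Orient $S$. The graph of $I(G,\kappa)$ is a disjoint union of graphs $H_R$, one for each region $R$, where $H_R$ contains the apices and copies that belong to the boundary circles of $R$.

For the necessity, cut a level embedding along the curves and cap all boundary circles. Put each apex in its cap and join it to the copies on the boundary of the cap. If $R$ is passable, this embeds $H_R$ on a sphere. Otherwise $H_R$ is a forest, so its rotation system is planar as well. The two sides of a curve induce opposite orientations on it, hence the pipes are satisfied.

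For the sufficiency, draw each $H_R$ on an oriented sphere with the rotations of a solution. For each apex, choose a disk that contains its star, has the leaves of the star on its boundary, and meets the drawing nowhere else. Remove the interiors of these disks. Inside a face, make one more hole for each boundary circle of $R$ that carries no vertex, and add as many handles as $R$ has. We obtain a surface homeomorphic to $R$ on which the edges of $G$ assigned to $R$ are drawn without crossings.

Place the vertices on each curve $C$ in the order dictated by the hole of $a_C^+$. Since the pipe is satisfied, this is also the order dictated by the hole of $a_C^-$. Thus each of our surfaces has an orientation-preserving homeomorphism onto its region that maps every hole to its boundary circle and every copy to the position of its vertex. The images of the edges form a level embedding.
\end{proof}

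\begin{theorem}\label{th:easy}
Let $\Lambda$ be an unambiguous level system with at most $c$ curves in each level, let $G$ be a level graph over $\Lambda$, and let $N$ be their total size. If $G$ is connected or $c=1$, then the existence of a level embedding can be tested in $O(cN^2)$ time.
\end{theorem}

\begin{proof}
Consider an edge $uv$ and suppose that $\kappa(u)$ is known. This determines the region $R$ that has to contain the edge. If the label of the end at $v$ occurs on $R$, then $R$ is passable, so the label occurs only once. Hence there is at most one consistent choice for $\kappa(v)$. A connected graph therefore has at most $c$ consistent placements, and they can be found by propagation from one vertex. If $c=1$, then every graph has only one placement. We test each consistent placement by Lemma~\ref{le:sync} and Theorem~\ref{th:sync}.
\end{proof}

The arrangement suggested in~\cite{beyond} has $p$ sequences of levels between two levels $l_s$ and $l_t$, with each edge belonging to one sequence. We take the surface to have genus $p-1$, as in the radial and toroidal cases. If all levels are closed curves, the sequences account for the whole genus. So every region has genus $0$, and Theorem~\ref{th:easy} applies with $c=1$.

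One may also let $l_s$ and $l_t$ branch. Each of them then consists of $p\ge3$ arcs between two branch points, and the $i$-th arc is shared by sequences $i$ and $i+1$ modulo $p$. This version is polynomial as well. We try all ways of putting vertices on the four branch points, and proceed as follows.
\begin{enumerate}
\item Next to each boundary circle formed by two arcs, insert a parallel closed level. Every vertex with edges on that circle hands them to a new vertex on the new level, and is joined to this vertex by one edge.
\item Delete the vertices of $l_s$ and $l_t$ that have degree at most one and are not at a branch point. They can be put back into any embedding, since each new annulus contains only a matching. Every remaining vertex of $l_s$ or $l_t$ is at a branch point or has at most one possible arc. If it has none, reject.
\item Build $I(G,\kappa)$, treating arcs as curves and giving a vertex at a branch point one copy in each adjacent region. For each boundary circle formed by two arcs, add a \emph{hub} adjacent to its apices and to the copies at its branch points. Their order along the circle is the reference rotation of the hub. Put all hubs in one cell, and let the two new edges of each pipe correspond.
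\end{enumerate}
The edge to the hub cuts the rotation of an apex into the linear order along its arc. The proof of Lemma~\ref{le:sync} now applies, with the tree formed by a hub, its apices, and their copies in place of a star.

\section{Ambiguous Level Planarity}\label{se:hard}

In this section we fix an ambiguous level system $\Lambda$ and prove that {\sc $\Lambda$-Level Planarity} is NP-hard.

Choose two different labels $\lambda$ and $\mu$ of an ambiguous region, where $\lambda$ is a repeated label if the region has one. For each region $R$ on which both labels occur, let $\widehat R$ be obtained by capping the boundary circles with other labels. Call the circles labeled $\lambda$ \emph{negative} and those labeled $\mu$ \emph{positive}. Put
\[
b=\max_R\,\bigl(1-\chi(\widehat R)\bigr),
\]
and let $Q$ be a region attaining the maximum. If $\widehat R$ has genus $g$ and $m\ge2$ boundary circles, then $1-\chi(\widehat R)=2g+m-1$. Hence $b\ge2$. We will reduce from $2b$-coloring of intervals.

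For an integer $T$, refine $\Lambda$ by taking $2T$ copies of the level of $\lambda$ and of the level of $\mu$. Number the $T$ copies nearest to side $\lambda$ by $-1,\dots,-T$, and the $T$ copies nearest to side $\mu$ by $1,\dots,T$, starting in both cases with the nearest one. These levels are distinct even if $\lambda$ and $\mu$ are the two sides of one level. Every edge that we use joins consecutive levels of the sequence $-T,\dots,-1,1,\dots,T$ and uses the sides that face each other. For levels $-1$ and $1$ these are $\lambda$ and $\mu$.

Our graphs are spiders with the center on level $1$. Each leg is given by a \emph{profile} $(t_1,\dots,t_m)$ with $2\le t_1<\dots<t_m\le T$. The leg goes monotonically from the center to level $-t_1$, then to level $t_2$, then to level $-t_3$, and so on, until it reaches level $(-1)^mt_m$. We say that it \emph{turns} at the \emph{times} $t_1,\dots,t_{m-1}$ and \emph{ends} at time $t_m$.

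For $2\le t\le t_m$, the \emph{sign} of the leg at time $t$ is $(-1)^i$, where $i$ is the least index with $t\le t_i$. It tells which of the levels $-t$ and $t$ the leg reaches first. A circular order of the legs is \emph{$b$-bounded} if, at every time $t$, the signs of the legs that reach level $-t$ or $t$ change at most $2b$ times along the order.

We first derive a necessary condition for a level embedding.

\begin{lemma}\label{le:euler}
Let $M$ be a surface with nonempty boundary, each of whose boundary circles has a sign. Let a spider be embedded in $M$ so that it meets the boundary exactly in its leaves. Then the signs of the leaves, read in the rotation at the center, change at most $2(1-\chi(M))$ times.
\end{lemma}

\begin{proof}
Let the number of changes be $2B$. As $\chi(M)\le1$, we may assume $B\ge1$. Keep $2B$ legs with alternating signs, and let the disk $D$ be a regular neighborhood of their union. Let $M'$ be the closure of $M\setminus D$. Then $D\cap M'$ consists of $2B$ arcs, each joining a positive and a negative circle. Hence $\chi(M)=\chi(M')+1-2B$.

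Since $M$ is connected, every component of $M'$ contains one of these arcs. Along a boundary circle of $M'$ the sign changes exactly at the arcs, so every component contains at least two of them. Thus $M'$ has at most $B$ components, each of Euler characteristic at most $1$. It follows that $\chi(M)\le1-B$.
\end{proof}

\begin{lemma}\label{le:necessary}
In a level embedding of a spider given by profiles, the rotation at the center is $b$-bounded.
\end{lemma}

\begin{proof}
All edges at the center lie in one region $R$, on which both $\lambda$ and $\mu$ occur. Fix a time $t$. Let $M$ consist of $\widehat R$ and the $t-1$ annuli of the refinement stacked on each of its boundary circles. Then $1-\chi(M)\le b$. Cut each leg at its first vertex on level $-t$ or $t$, and discard the legs that have no such vertex. The remaining spider lies in $M$, and Lemma~\ref{le:euler} applies.
\end{proof}

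We now turn to the construction of embeddings. The first step shows that the bound of Lemma~\ref{le:euler} is attained in $Q$.

\begin{lemma}\label{le:disk}
Region $Q$ contains a disk $D$ that meets the boundary of $Q$ in exactly $2b$ disjoint arcs of $\partial D$, which lie alternately on positive and on negative circles.
\end{lemma}

\begin{proof}
We repeatedly cut $\widehat Q$ along disjoint arcs, each joining a positive and a negative boundary point, while keeping the surface connected. Suppose that the current surface $F$ is not a disk. Both signs occur on its boundary, and every boundary circle contains a piece of the boundary of $\widehat Q$. If $F$ has at least two boundary circles, we can therefore find a positive and a negative point on different circles, and an arc between them does not separate $F$. Otherwise $F$ has positive genus, and any two of its boundary points are joined by a non-separating arc.

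Each cut raises the Euler characteristic by one, so we reach a disk after exactly $b$ cuts. Its boundary consists of $2b$ copies of the cutting arcs and of $2b$ pieces of the original boundary, whose signs alternate. Shrink this disk slightly away from the cutting arcs to obtain a disk in $\widehat Q$. A homeomorphism of $\widehat Q$ fixing the boundary moves it off the caps.
\end{proof}

A \emph{configuration} distributes a set of legs among $2b$ lists $L_0,\dots,L_{2b-1}$, with indices modulo $2b$. The lists with even index are \emph{negative}, and the others are \emph{positive}. A \emph{move} transfers the last element of some $L_j$ to the front of $L_{j+1}$, or does the reverse.

A \emph{run} for a spider starts with all legs in negative lists. At each time $t=2,\dots,T$ it makes at most one move, and then deletes the legs that end at time $t$. Each leg has to move exactly at the times at which it turns. So the sign of a leg at time $t$ is the sign of its list just before the move at time $t$.

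\begin{lemma}\label{le:run}
A spider that has a run has a level embedding.
\end{lemma}

\begin{proof}
We first set up coordinates. Divide the circle of angles into $4b$ equal closed arcs, which are alternately \emph{plateaus} $P_0,\dots,P_{2b-1}$ and \emph{slopes}. Let $H$ be the continuous function that equals $(-1)^{j+1}$ on $P_j$ and is linear on each slope. In polar coordinates define
\[
f(r,\theta)=r\,H(\theta),\qquad
\Delta=\{(r,\theta)\colon r\le T+1,\ |f(r,\theta)|\le T\}.
\]
The part of $\Delta$ with $|f|\le1$ is a disk whose boundary contains $2b$ arcs on which $f$ is alternately $-1$ and $1$. On each of these arcs sits a component of the part with $|f|\ge1$. This component is homeomorphic to the product of the arc with $[1,T]$, with $|f|$ as the second coordinate.

Map the central disk homeomorphically onto the disk of Lemma~\ref{le:disk}, matching the arcs and their signs. Extend the map as a product into the annuli stacked on the boundary of $Q$. This embeds $\Delta$ in $S$ so that level $j$ meets it exactly in the set $f=j$, for $j=\pm1,\dots,\pm T$, and no other level meets it.

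Put the center of the spider at radius $1$ in $P_1$. Put the next vertex of each leg at radius $1$ in the interior of the plateau $P_j$ of its initial list $L_j$, following the order of the list. Join these vertices to the center by chords of the unit circle. The chords do not cross, and $|f|<1$ in their interiors.

Suppose that the legs have been drawn up to radius $t-1$, and that their tips lie in the plateaus as prescribed by the current configuration. At radius $t$, choose for each leg an angle in the same plateau, keeping the order. If a leg moves at time $t$, it gets the end of its plateau that faces its target. This is possible because it is the first or the last element of its list. All other legs get interior angles. Extend the legs to radius $t$ by interpolating their angles linearly. Then continue the moving leg along the circle $r=t$, across the slope, to the near end of the next plateau. The tips now follow the new configuration. The legs that end at time $t$ stop here.

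At every radius $r>1$ the legs occupy disjoint sets of angles, so there are no crossings. In a plateau $f=\pm r$, and across a slope $f$ changes strictly monotonically from $\pm t$ to $\mp t$. Hence every leg visits the levels exactly as its profile prescribes. Placing a vertex at every visit gives the embedding.
\end{proof}

We now describe the reduction. Let $\mathcal I$ be a family of $n$ intervals. We may assume that their endpoints are $b+2,b+4,\dots,b+4n$. For each $I=[s,e]$ in $\mathcal I$, the spider $G(\mathcal I)$ has an \emph{interval leg} $w_I$ with profile $(s,e,e+1)$. It is negative up to time $s$, positive from time $s+1$ to time $e$, and negative at time $e+1$.

In addition there are $2b+2$ \emph{frame legs}, which form two sets $X=\{x_0,\dots,x_b\}$ and $Y=\{y_0,\dots,y_b\}$. Their \emph{base configuration} is
\[
L_0=(y_b,x_b,y_0),\qquad L_{2i}=(y_i)\ \ (0<i<b),\qquad L_{2i+1}=(x_i)\ \ (0\le i<b).
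\]
The concatenation of these lists is a circular order in which $X$ and $Y$ alternate.

\begin{lemma}\label{le:tour}
There is a sequence of moves from the base configuration during which every set $Z\subset X\cup Y$ with $|Z|=b+1$ and $Z\notin\{X,Y\}$ is at some point the set of legs in positive lists.
\end{lemma}

\begin{proof}
Any two configurations with the same circular order are connected by moves. Indeed, moves are reversible, all legs can be gathered in $L_0$, and $L_0$ can then be rotated by sending its last element once around all the lists. A set $Z$ as in the statement is not one of the two alternating sets, so it splits the circular order into at most $2b$ blocks that lie alternately outside and inside $Z$. Putting these blocks into $L_0,L_1,\dots$ gives a configuration whose positive lists hold exactly $Z$. We visit all these configurations in turn.
\end{proof}

Fix such a sequence, which depends only on $b$, and call it the \emph{tour}. Assign its moves to the consecutive times $b+4n+2,\dots,T-1$; this defines $T$. For $0\le i<b$, leg $x_i$ first turns at time $i+2$. Apart from this, the frame legs turn exactly when the tour moves them, and they all end at time $T$. This completes $G(\mathcal I)$. It has $O(n^2)$ vertices.

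\begin{lemma}\label{le:complete}
If $\mathcal I$ has a $2b$-coloring, then $G(\mathcal I)$ has a run.
\end{lemma}

\begin{proof}
Take the colors modulo $2b$. The legs of color $j$ will move between $L_j$ and $L_{j+1}$. Initially $L_{2i}$ consists of the following, in this order:
\begin{itemize}
\item the interval legs of color $2i-1$, by increasing left endpoint;
\item the frame legs that $L_{2i}$ contains in the base configuration;
\item the interval legs of color $2i$, by decreasing left endpoint;
\item the leg $x_i$.
\end{itemize}
At time $i+2$ move $x_i$ to $L_{2i+1}$. There it separates the two colors that use this list.

Consider $I=[s,e]$. At time $s$, every leg of the same color with a smaller left endpoint is in the positive list or has been deleted. So $w_I$ is at the appropriate end of its negative list and can move. At time $e$, it could be blocked only by a leg of the same color that entered the positive list after $w_I$ and has not left it. The interval of such a leg would overlap $I$. So $w_I$ can move back, and it is deleted at time $e+1$, before the next move. After time $b+4n+1$ we are in the base configuration, and we follow the tour.
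\end{proof}

\begin{lemma}\label{le:sound}
If the legs of $G(\mathcal I)$ have a $b$-bounded circular order, then $\mathcal I$ has a $2b$-coloring.
\end{lemma}

\begin{proof}
Restrict the order to the frame legs, and let $Z$ consist of every second one. If $Z\notin\{X,Y\}$, then at some time of the tour the signs change $2b+2$ times, which is impossible. Hence $X$ and $Y$ alternate.

The frame legs cut the circular order into $2b+2$ \emph{gaps}. From time $b+2$ to time $b+4n+1$, the positive frame legs are exactly $x_0,\dots,x_{b-1}$. The $2b$ gaps next to these legs have ends of opposite signs; call them \emph{mixed}. They already account for $2b$ sign changes. So in this period each mixed gap contains exactly one change, and the other two gaps, whose ends are negative, contain none.

Every interval leg is positive at some time of this period, and therefore lies in a mixed gap. Color each interval by its gap. Let $I=[s,e]$ and $J=[s',e']$ overlap, with $s<s'<e<e'$. The signs of $(w_I,w_J)$ are $(+,-)$ at time $s+1$ and $(-,+)$ at time $e+1$. If the two legs were in the same gap, it would contain at least three changes at one of these times. Thus $I$ and $J$ have different colors.
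\end{proof}

We can now prove the dichotomy.

\begin{theorem}\label{th:main}
Let $\Lambda$ be a level system on a closed orientable surface. If $\Lambda$ is unambiguous, then {\sc $\Lambda$-Level Planarity} can be solved in quadratic time. Otherwise it is NP-complete, even for spiders.
\end{theorem}

\begin{proof}
Refining changes neither ambiguity nor the largest number of curves in a level, so the first statement follows from Theorem~\ref{th:easy}. Let $\Lambda$ be ambiguous. If $\mathcal I$ has a $2b$-coloring, then $G(\mathcal I)$ has a level embedding by Lemmata~\ref{le:complete} and~\ref{le:run}. The converse follows from Lemmata~\ref{le:necessary} and~\ref{le:sound}. Since $2b\ge4$, Theorem~\ref{th:unger} and Lemma~\ref{le:np} complete the proof.
\end{proof}

Let $h$ be a real-valued or circle-valued Morse function on a closed surface. Let $\Lambda_h$ consist of one level set of $h$ between each two consecutive critical values, or of a single level set if there are no critical values.

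\begin{corollary}\label{co:morse}
{\sc $\Lambda_h$-Level Planarity} can be solved in quadratic time if $h$ has no saddle, and is NP-complete otherwise. In particular, it is NP-complete for every $h$ in genus at least two, and for every real-valued $h$ on the torus.
\end{corollary}

\begin{proof}
A region without a saddle is a disk or an annulus with two labels. A region with a saddle has exactly two labels and negative Euler characteristic, so it is ambiguous. In genus $g$, the number of saddles equals the number of local extrema plus $2g-2$.
\end{proof}

If the critical values of $h$ are distinct, then all regions have genus $0$. By Lemma~\ref{le:sync}, the problem then becomes quadratic once each vertex is told on which curve of its level it has to lie. In general, however, connected levels do not suffice for tractability. The function $\cos x+\cos y$ on the flat torus has connected level sets and two saddles.

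The hardness persists when the height function may be chosen to suit the graph. Define the \emph{level genus} of a graph with linearly ordered levels as the least $g$ for which it has a level embedding on regular level sets of some real-valued Morse function in genus $g$ with exactly two local extrema. Level genus $0$ is radial level planarity.

\begin{corollary}\label{co:genus}
For every fixed $g\ge1$, it is NP-hard to decide whether a spider has level genus at most $g$.
\end{corollary}

\begin{proof}
Construct $G(\mathcal I)$ with $b=2g+1$. If $\mathcal I$ has a $2b$-coloring, choose a function with all its $2g$ saddles between levels $-1$ and $1$. The region between these levels has Euler characteristic $1-b$, so Lemmata~\ref{le:complete} and~\ref{le:run} give an embedding.

Conversely, consider an embedding for a function with at most $2g$ saddles. The part of the surface between levels $-t$ and $t$ has a component $M$ that contains the center, and $\chi(M)\ge-2g$. By Lemma~\ref{le:euler} the rotation at the center is $b$-bounded, and Lemma~\ref{le:sound} gives a $2b$-coloring.
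\end{proof}

\section{Obstructions to Level Planarity}\label{se:kuratowski}

In this section we return to the plane. Let $G$ be a simple proper level graph with levels $1,\dots,k$, so every edge joins consecutive levels.

Let $\varphi=(\varphi_0,\dots,\varphi_N)$ be a sequence of levels with $|\varphi_{t+1}-\varphi_t|=1$ for all $t$. The \emph{unfolding} $G^\varphi$ is a level graph with levels $0,\dots,N$. Its level $t$ consists of the pairs $(v,t)$ with $\gamma(v)=\varphi_t$, and $(u,t)$ is adjacent to $(v,t+1)$ whenever $u$ and $v$ are adjacent in $G$. Its \emph{closure} is obtained by adding two adjacent \emph{poles}, one joined to all vertices of level $0$ and the other to all vertices of level $N$.

Consider four paths $A,B,C,D$ in a level graph, each consisting of exactly one vertex from each level of a common range. They form a \emph{weak twist} if
\begin{enumerate}
\item[(i)] $A$ is disjoint from $D$, and $B$ is disjoint from $C$;
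\item[(ii)] $A$ and $B$ have the same lowest vertex, and so do $C$ and $D$;
\item[(iii)] $A$ and $C$ have the same highest vertex, and so do $B$ and $D$.
\end{enumerate}
They form a \emph{twist} if, in addition, each of $A\cap B$, $C\cap D$, $A\cap C$, and $B\cap D$ is a single path, possibly of length zero. Thus a twist is a subdivision of $K_{2,2}$ by monotone paths, with monotone stems that connect its two sources to the lowest level of the range and its two sinks to the highest.

The \emph{pair graph} of $G$ has a node $(u,v)$ for every ordered pair of distinct vertices on the same level. Nodes $(u,v)$ and $(u',v')$ are adjacent if $uu'$ and $vv'$ are edges of $G$. The following criterion was stated by Randerath et al.~\cite{randerath} as the satisfiability of a 2-SAT formula. Their proof has a gap~\cite{fprs}, but Br\"uckner, Rutter, and Stumpf~\cite{brs} derived the statement from the Hanani--Tutte theorem of Fulek et al.~\cite{fpss}.

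\begin{theorem}[\cite{brs,fpss,randerath}]\label{th:parity}
A proper level graph is level planar if and only if no component of its pair graph contains both a node $(u,v)$ and the node $(v,u)$.
\end{theorem}

\begin{lemma}\label{le:weak}
If $G$ is not level planar, then some unfolding of $G$ contains a weak twist.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:parity}, some component $K$ of the pair graph is invariant under exchanging the two coordinates. Let $(p,q)$ be a node of $K$ on its lowest level $i$, and let $(p',q')$ be one on its highest level $j>i$. Take walks $W_0,\dots,W_m$ from $(p,q)$ to $(p',q')$ and $W'_0,\dots,W'_n$ from $(p,q)$ to $(q',p')$ in $K$.

We synchronize the two walks by the mountain climbing argument~\cite{gpy}. Form a graph on the pairs $(x,y)$ for which $W_x$ and $W'_y$ are on the same level, joining two pairs if both coordinates differ by one. The degree of $(x,y)$ is $uu'+dd'$. Here $u$ and $d$ count the indices next to $x$ at which $W$ is higher and lower than at $x$, and $u'$ and $d'$ do the same for $y$ and $W'$.

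If neither $x$ nor $y$ is an end of its walk, then $u+d=u'+d'=2$, so the degree is even. If exactly one of them is an end, then the level is $i$ or $j$, the other walk turns there, and the degree is $2$. So $(0,0)$ and $(m,n)$ are the only pairs of odd degree, and they are joined by a path.

Along this path we read two walks $(A_t,D_t)$ and $(B_t,C_t)$ in $K$ with the same sequence $\varphi$ of levels. Both start at $(p,q)$, and they end at $(p',q')$ and $(q',p')$, respectively. The vertices $(A_t,t)$, $(B_t,t)$, $(C_t,t)$, and $(D_t,t)$ form a weak twist in $G^\varphi$.
\end{proof}

\begin{lemma}\label{le:twist}
A level graph that contains a weak twist contains a twist.
\end{lemma}

\begin{proof}
Let the range be $0,\dots,N$, and write $A_t$ for the vertex of $A$ on level $t$. Call $t$ a \emph{fork} if $A_t=B_t$ or $C_t=D_t$, and a \emph{join} if $A_t=C_t$ or $B_t=D_t$. By (i), no level is both. Let $c$ be the first level with $A_c=C_c$, and let $d$ be the first with $B_d=D_d$. Choose a weak twist on this range that maximizes $c+d$. By exchanging $A$ with $B$ and $C$ with $D$, we may assume $c\le d$.

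Let $e$ be the last fork below $d$, and suppose that $e>c$. If $A_e=B_e$, reroute $A$ along $B$ on the levels up to $e$. Otherwise $C_e=D_e$, and we reroute $C$ along $D$ on these levels. Since $B$ and $D$ are disjoint below $d$, we again obtain a weak twist. In it $A$ and $C$ are disjoint up to level $e$. So $c$ has increased while $d$ is unchanged, a contradiction. Hence none of the levels $c,\dots,d$ is a fork.

Discard the levels above $d$, and reroute $C$ along $A$ on the levels $c,\dots,d$. As $A$ avoids both $B$ and $D$ there, the result is a weak twist whose forks all lie below $c$, and in which $A\cap C$ and $B\cap D$ are single paths. Below level $c$, each of $A$ and $B$ is disjoint from each of $C$ and $D$. So we can reroute $B$ along $A$ up to their last common vertex, and $C$ along $D$ up to theirs. This gives a twist.
\end{proof}

\begin{theorem}\label{th:kuratowski}
For a proper level graph $G$, the following are equivalent.
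\begin{enumerate}
\item[(1)] $G$ is level planar.
\item[(2)] The closure of every unfolding of $G$ is planar.
\item[(3)] No unfolding of $G$ contains a twist.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a level embedding of $G$, order level $t$ of $G^\varphi$ like level $\varphi_t$ of $G$. This creates no crossing, and the poles can be added below and above the drawing. So (1) implies (2).

Suppose that $G^\varphi$ contains a twist, and restrict $\varphi$ to its range. In the closure, the twist and the poles form a subdivision of $K_{3,3}$. One class consists of the two sources of $K_{2,2}$ and the upper pole, and the other of its two sinks and the lower pole. So (2) implies (3). Finally, (3) implies (1) by Lemmata~\ref{le:weak} and~\ref{le:twist}.
\end{proof}

The map $(v,t)\mapsto v$ folds a twist in $G^\varphi$ onto a subgraph of $G$. By Theorem~\ref{th:kuratowski}, this subgraph is not level planar. Hence every minimal level non-planar graph is a folded twist, including those behind the infinitely many patterns of~\cite{efk}.

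\section{Conclusions and Open Problems}\label{se:conclusions}

We have classified the complexity of level planarity for connected graphs over all level systems on closed orientable surfaces. Among height functions, and unless P${}={}$NP, the tractable ones are exactly those without saddles, which exist only on the sphere and the torus. We have also shown that all obstructions in the plane arise by folding a single pattern.

Our reduction uses one vertex of large degree and many levels. Does the problem become polynomial on every fixed surface if either quantity is bounded? We have not classified disconnected graphs over unambiguous systems in which a level has several curves, nor have we treated non-orientable surfaces. It would also be interesting to know how well the level genus can be approximated.

Finally, Theorem~\ref{th:kuratowski} generates all minimal level non-planar graphs, but it does not say which folded twists are minimal, and it is limited to the plane. Is a graph radial level planar whenever the closures of all its unfoldings, without the edge between the poles, are planar?

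\begin{thebibliography}{18}

\bibitem{beyond}
Angelini, P., Da Lozzo, G., Di Battista, G., Frati, F., Patrignani, M., Rutter, I.: Beyond level planarity. arXiv:1510.08274 (2015). Journal version: Theor. Comput. Sci. 804, 161--170 (2020)

\bibitem{bbf}
Bachmaier, C., Brandenburg, F.J., Forster, M.: Radial level planarity testing and embedding in linear time. J. Graph Algorithms Appl. 9(1), 53--97 (2005)

\bibitem{bfr}
Bl\"asius, T., Fink, S.D., Rutter, I.: Synchronized planarity with applications to constrained planarity problems. ACM Trans. Algorithms 19(4), 34:1--34:23 (2023)

\bibitem{brs}
Br\"uckner, G., Rutter, I., Stumpf, P.: Level-planarity: Transitivity vs.\ even crossings. Electron. J. Comb. 29(4) (2022)

\bibitem{dn}
Di Battista, G., Nardelli, E.: Hierarchies and planarity theory. IEEE Trans. Syst. Man Cybern. 18(6), 1035--1046 (1988)

\bibitem{efk}
Estrella-Balderrama, A., Fowler, J.J., Kobourov, S.G.: On the characterization of level planar trees by minimal patterns. In: GD 2009. LNCS, vol. 5849, pp. 69--80. Springer (2010)

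\bibitem{ei}
Even, S., Itai, A.: Queues, stacks and graphs. In: Theory of Machines and Computations, pp. 71--86. Academic Press (1971)

\bibitem{fprs}
Fink, S.D., Pfretzschner, M., Rutter, I., Stumpf, P.: Level planarity is more difficult than we thought. arXiv:2409.01727 (2024)

\bibitem{fk}
Fowler, J.J., Kobourov, S.G.: Minimum level nonplanar patterns for trees. In: GD 2007. LNCS, vol. 4875, pp. 69--75. Springer (2008)

\bibitem{fpss}
Fulek, R., Pelsmajer, M.J., Schaefer, M., \v{S}tefankovi\v{c}, D.: Hanani--Tutte, monotone drawings, and level-planarity. In: Thirty Essays on Geometric Graph Theory, pp. 263--287. Springer (2013)

\bibitem{ft}
Fulek, R., T\'oth, C.D.: Atomic embeddability, clustered planarity, and thickenability. J. ACM 69(2), 13:1--13:34 (2022)

\bibitem{gpy}
Goodman, J.E., Pach, J., Yap, C.K.: Mountain climbing, ladder moving, and the ring-width of a polygon. Amer. Math. Monthly 96(6), 494--510 (1989)

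\bibitem{hkl}
Healy, P., Kuusik, A., Leipert, S.: A characterization of level planar graphs. Discrete Math. 280(1--3), 51--63 (2004)

\bibitem{jlm}
J\"unger, M., Leipert, S., Mutzel, P.: Level planarity testing in linear time. In: GD 1998. LNCS, vol. 1547, pp. 224--237. Springer (1998)

\bibitem{mohar}
Mohar, B.: A linear time algorithm for embedding graphs in an arbitrary surface. SIAM J. Discrete Math. 12(1), 6--26 (1999)

\bibitem{randerath}
Randerath, B., Speckenmeyer, E., Boros, E., Hammer, P.L., Kogan, A., Makino, K., Simeone, B., \v{C}epek, O.: A satisfiability formulation of problems on level graphs. Electron. Notes Discrete Math. 9, 269--277 (2001)

\bibitem{stt}
Sugiyama, K., Tagawa, S., Toda, M.: Methods for visual understanding of hierarchical system structures. IEEE Trans. Syst. Man Cybern. 11(2), 109--125 (1981)

\bibitem{unger}
Unger, W.: On the $k$-colouring of circle-graphs. In: STACS 1988. LNCS, vol. 294, pp. 61--72. Springer (1988)

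\end{thebibliography}

\end{document}
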